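# Causal and stable models for the transition from decelerated to accelerated cosmic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the universe as a hypersurface moving in the flat five-dimensional bulk of Ponce de Leon's model. We replace the coordinate condition that selects his hypersurface by an arbitrary covariant second-order law. An expansion history with deceleration parameter $q>-1$ and jerk $j$ solves a causal law if and only if $q^2<j\le q^2+3(1+q)$. This includes $\Lambda$CDM with radiation. An exact equation for $q$, valid without symmetry, excludes a first-order jump and gives a sharp lower bound on the transition redshift $z_t$. For Lovelock brane actions, the ever-expanding vacuum models that start like radiation and later accelerate form one analytic family. It is ghost-free and subluminal, and for $q_0=-0.55$ it fills exactly the range $0.273<z_t\le0.856$. With conserved dust added to the action, a decelerating big bang always requires a ghost. Finally, we prove nonlinear future stability for every hyperbolic law with a regular de Sitter limit. The perturbed universes begin to accelerate in smooth bubbles, which grow and merge.

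## 1 Introduction

Supernova observations [1, 2] show that the cosmic expansion is accelerating. In flat $\Lambda$CDM with $\Omega_m=0.3$, the deceleration parameter today is $q_0=-0.55$, and it changed sign at $z_t=0.67$. One possible explanation of the change is the motion of spacetime in a higher-dimensional bulk.

Ponce de Leon [3] obtained an analytic model of this kind from the five-dimensional vacuum metric

$$
d\mathcal S^2=-y^2dT^2+A^2T^{2/\alpha}y^{2/(1-\alpha)}d\mathbf x^2+\frac{\alpha^2T^2}{(1-\alpha)^2}dy^2 .\tag{1}
$$

He required $T$ to be proper time on a hypersurface $y=f(T)$ and joined two of the resulting metrics. For primordial radiation, $q$ jumps from $1.5$ to $-0.385$ at $z=1.17$. He interpreted the jump as a first-order transition proceeding through bubbles, but did not construct inhomogeneous solutions.

Later work considered more general foliations [4], or derived the motion from an action of Regge–Teitelboim or Lovelock type [5–9]. Stern and Xu [8] found a transition at $z\approx0.675$ using a de Sitter bulk. Arroyo et al. [9] integrated the homogeneous Lovelock equations in a flat bulk. Blanco, Campuzano and Cruz [10] fitted the Regge–Teitelboim model with tension to current data, obtained $z_t\approx0.68$, and left its stability open. The linearized Lovelock equation was derived and applied to de Sitter branes in [11]. Wong [12] proved nonlinear future stability for one law, that of constant mean curvature.

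Here we treat all covariant second-order laws at once. For $\alpha\ne0,\frac12,1$, put $u=AT^{1/\alpha}y^{1/(1-\alpha)}$ and $v=\alpha^2T^2y^2/[2(2\alpha-1)u]$. Then (1) becomes

$$
d\mathcal S^2=-2\,du\,dv+u^2d\mathbf x^2 .\tag{2}
$$

This is Minkowski space [13], with null Cartesian coordinates $(u,\ v+u|\mathbf x|^2/2,\ u\mathbf x)$. Every expanding flat Friedmann–Robertson–Walker (FRW) metric is induced on a hypersurface $u=a(t)$, $v=\int dt/2\dot a$ [14]. The predictions of [3] thus come from its choice of time coordinate.

By a *law* we mean an equation

$$
F(K)=0,\tag{3}
$$

where $K^\mu{}_\nu=\nabla_\nu n^\mu$ is the extrinsic curvature and $F$ is a smooth $O(1,3)$-invariant function on an open set of such tensors. As in [3], matter is the induced Einstein tensor, except in section 4.2.

Suppose $K$ has an orthonormal eigenframe $(E_0,E_i)$, with $E_0$ timelike and eigenvalues $(\lambda,\kappa_i)$. Reflections of the frame vectors fix $K$. Hence $Z=\partial F/\partial K$ is diagonal in the same frame, with eigenvalues $(Z_0,Z_i)$. A normal displacement $\xi$ changes $K_{\mu\nu}$ by $-\nabla_\mu\nabla_\nu\xi$ plus terms without derivatives. Short waves therefore obey

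$$
\omega^2=\sum_i c_i^2k_i^2,\qquad c_i^2=Z_i/Z_0 .\tag{4}
$$

On a given solution, we call the law *regular* if $Z_0\neq0$. A regular law is *hyperbolic* if all $c_i^2>0$, and *causal* if $0<c_i^2\le1$.

We obtain the following results.

1. An expanding flat FRW history with $q>-1$ solves some causal law if and only if $q^2<j\le q^2+3(1+q)$, where $j=\dddot a/(aH^3)$.

2. Under a causal law, the transition is continuous and irreversible, and
$$1+z_t\ge\left[\frac{3-q_0}{3(1+q_0)}\right]^{1/4}.$$
The bound is sharp. It also holds without symmetry, along worldlines satisfying the conditions of section 3.

3. The ever-expanding vacuum Lovelock solutions that start like radiation and later accelerate form a one-parameter family, once $H_0$ and $q_0$ are fixed. They are ghost-free and subluminal. Their transition redshifts fill exactly the interval
$$\left[\frac{3-q_0}{3(1+q_0)}\right]^{1/4}<1+z_t\le\left[\frac{1-q_0}{1+q_0}\right]^{1/2}.$$

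4. If conserved dust is added to a Lovelock action, $\dot a$ is bounded to the past on every ghost-free solution. All the models fitted in [10] have a ghost.

5. A hyperbolic FRW solution with a regular de Sitter limit is nonlinearly stable to the future, and nearby solutions have exactly one transition surface. This covers $\Lambda$CDM with radiation, reproduced exactly up to any prescribed future time.

Section 2 proves the first result and section 3 the second. Section 4 treats laws derived from an action. Section 5 proves stability and constructs the bubbles. Section 6 discusses the scope of the results.

## 2 Models for the homogeneous evolution of the universe

In this section we find all the histories that a causal law can produce.

Write the hypersurface as $v=V(u,\mathbf x)$, and let subscripts on $V$ denote derivatives. The nonzero Christoffel symbols of (2) are $\Gamma^i_{uj}=\delta_{ij}/u$ and $\Gamma^v_{ij}=u\delta_{ij}$. With $W^2=2V_u+|\nabla V|^2/u^2$ and $n^u=1/W$, we find

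$$
\begin{gathered}
ds^2=-2V_u\,du^2-2V_i\,du\,dx^i+u^2d\mathbf x^2,\\
WK_{uu}=V_{uu},\qquad WK_{ui}=V_{ui}-V_i/u,\qquad WK_{ij}=V_{ij}+u\delta_{ij}.
\end{gathered}\tag{5}
$$

Thus (3) is a single second-order equation for $V$. On an FRW hypersurface $W=1/\dot a$, so that

$$
\kappa_i=H,\qquad \lambda=\ddot a/\dot a=-qH .\tag{6}
$$

### 2.1 The speed of sound

Let a prime denote $d/d\ln a$. The definitions of $q$ and $j$ give $H'=-(1+q)H$ and $\lambda'=(j-q^2)H$. By isotropy the three $Z_i$ are equal, and differentiating (3) gives $Z_0\lambda'+3Z_1H'=0$. For $q>-1$, every regular law therefore has

$$
c_s^2=-\frac13\frac{d\lambda}{dH}=\frac{j-q^2}{3(1+q)} .\tag{7}
$$

The speed is fixed by the history, whatever $F$ may be. Causality requires

$$
q^2<j\le q^2+3(1+q).\tag{8}
$$

### 2.2 Construction of the law

Conversely, take a smooth history with $q>-1$ satisfying (8), and define $c_s^2$ by (7). Put $D=H-\lambda=(1+q)H>0$. Then

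$$
D'=-(1+3c_s^2)D,\qquad (\operatorname{tr}K)'=-3(1-c_s^2)D .\tag{9}
$$

Since $D$ is strictly decreasing, $\operatorname{tr}K$ is a smooth function $\Theta(D)$ along the history. Its derivative is

$$
\Theta_D=\frac{3(1-c_s^2)}{1+3c_s^2}\in[0,3).
$$

Moreover, $D$ is the value of a Lorentz invariant, because $\operatorname{tr}K^2-\frac14(\operatorname{tr}K)^2=\frac34D^2$. The history therefore solves the law

$$
\operatorname{tr}K=\Theta(D),\qquad D\equiv\sqrt{\tfrac43\operatorname{tr}K^2-\tfrac13(\operatorname{tr}K)^2}.\tag{10}
$$

On tensors of the form (6), $F=\lambda+3H-\Theta(H-\lambda)$. Hence $Z_0=1+\Theta_D$ and $Z_1=1-\Theta_D/3$, so $0<Z_1\le Z_0$. The law is causal, which proves result 1.

**Radiation, dust and $\Lambda$.** Here $-1<q<1$ and $j=1+2\Omega_r$, so $j>q^2$. Put $\epsilon=1+q=\frac32\Omega_m+2\Omega_r$. Then

$$
q^2+3(1+q)-j=\epsilon^2+\epsilon-2\Omega_r>0 .
$$

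Thus (8) holds at all times. Without radiation, the law is

$$
3\operatorname{tr}K=D+4\sqrt{D^2+3\Lambda}.
$$

### 2.3 The de Sitter limit

We say that a solution has a *regular de Sitter limit* if $H\to H_\infty>0$ and $F$ is smooth, with nonzero differential, at $K=H_\infty\mathbf 1$.

At that point Lorentz invariance makes $Z$ a multiple of the identity, so $c_s\to1$. For $\Lambda$CDM, (7) gives $c_s^2\to2/3$. No law with a regular de Sitter limit can therefore reproduce $\Lambda$CDM forever.

It can do so up to any prescribed time. Take a history as in section 2.2 and an interior time $t_1$ with $q(t_1)<3$. Put $D_1=D(t_1)$, so that $\Theta(D_1)=(3-q)H>0$.

Choose a small $\delta<\min\{D_1,\Theta(D_1)/3\}$. Multiply $\Theta_D$ by a smooth cutoff with values in $[0,1]$, equal to $1$ for $D\ge D_1$ and to $0$ for $D\le D_1-\delta$. The new $\Theta$ agrees with the old one for $D\geq D_1$, satisfies $0\le\Theta_D<3$, and is a positive constant near $D=0$.

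The new law is thus causal. It extends smoothly through $D^2=0$, and its solution is unchanged before $t_1$. By (9), $D\to0$ and $H=(\Theta+D)/4\to\Theta(0)/4>0$, so the de Sitter limit is regular.

## 3 The era of transition

In this section we assume no symmetry. Take any smooth solution of (3), and an integral curve of $E_0$ along which

- (i) $D_i\equiv\kappa_i-\lambda>0$ and $\bar\kappa\equiv\frac13\sum_i\kappa_i>0$;
- (ii) the expansion rates $\theta_i=\langle\nabla_{E_i}E_0,E_i\rangle$ are positive;
- (iii) the law is causal.

Conditions (i) and (ii) hold in an expanding FRW universe with $q>-1$. By (i), $\lambda$ is a simple eigenvalue, so $\lambda$, $E_0$ and $\bar\kappa$ are smooth.

Define the local deceleration parameter by $q=-\lambda/\bar\kappa>-1$. The Gauss equation gives $R_{\mu\nu}E_0^\mu E_0^\nu=3q\bar\kappa^2$. Hence $q$ is positive precisely where the induced matter is gravitationally attractive.

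### 3.1 An exact equation for $q$

Differentiating $KE_0=\lambda E_0$ gives

$$
(\nabla_XK)E_0=X(\lambda)E_0+(\lambda-K)\nabla_XE_0 .
$$

The Codazzi equation states that $(\nabla_{E_0}K)E_i=(\nabla_{E_i}K)E_0$. The diagonal entries of $\nabla_{E_0}K$ are therefore $d\lambda/ds$ and $-\theta_iD_i$, where $s$ is proper time. Taking the trace, and then differentiating (3), we get

$$
3\frac{d\bar\kappa}{ds}=-\sum_i\theta_iD_i,\qquad
\frac{d\lambda}{ds}=\sum_ic_i^2\theta_iD_i .\tag{11}
$$

Introduce the weighted means

$$
\mathcal H=\frac{\sum\theta_iD_i}{\sum D_i},\qquad
\bar c^{\,2}=\frac{\sum c_i^2\theta_iD_i}{\sum\theta_iD_i}\in(0,1].
$$

Put $dN=\mathcal H\,ds$ and $1+z=e^{N_0-N}$, where $N_0$ is the present value. In an FRW universe $z$ is the redshift. In general it measures the expansion accumulated along the worldline.

Since $\sum D_i=3(1+q)\bar\kappa$, equations (11) read

$$
\frac{d\bar\kappa}{dN}=-(1+q)\bar\kappa,\qquad \frac{d\lambda}{dN}=3\bar c^{\,2}(1+q)\bar\kappa .
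$$

Consequently

$$
\frac{dq}{dN}=-(1+q)\left(3\bar c^{\,2}-q\right).\tag{12}
$$

The right side is negative for $q\le0$. So $q$ vanishes at most once, and it keeps decreasing afterwards.

### 3.2 When does the transition occur?

Suppose the worldline has passed through the transition, and now has $q=q_0\in(-1,0)$. By (12),

$$
\ln(1+z_t)=\int_{q_0}^0\frac{dq}{(1+q)(3\bar c^{\,2}-q)} .
$$

If $c_-\le\bar c\le c_+$ since the transition, it follows that

$$
z_*(c_+)\le z_t\le z_*(c_-),\qquad
1+z_*(c)=\left[\frac{3c^2-q_0}{3c^2(1+q_0)}\right]^{1/(1+3c^2)} .\tag{13}
$$

Setting $c_+=1$ gives the bound in result 2. Equality requires $\bar c=1$ throughout. By (11), this means that $\operatorname{tr}K$ is constant along that part of the worldline.

The bounds are sharp. For $0<c\le1$, the history $H=H_\infty+Ca^{-1-3c^2}$, with $H_\infty,C>0$, has constant speed $c$ by (7). It solves a causal law by section 2.2, and has $z_t=z_*(c)$.

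Since $z_*(c)\to\infty$ as $c\to0$, causal laws produce exactly the range $z_t\geq z_*(1)$. For $q_0=-0.55$, we have $z_*(1)=0.273$.

### 3.3 How fast can it be?

For $q<3$, equation (12) gives

$$
\frac{d}{dN}\ln\frac{1+q}{3-q}=-4\,\frac{3\bar c^{\,2}-q}{3-q}\ge-4 .
$$

A fall from $q_1<3$ to $q_2$ therefore needs an expansion by at least the factor

$$
\left[\frac{(1+q_1)(3-q_2)}{(3-q_1)(1+q_2)}\right]^{1/4}.\tag{14}
$$

For the values $1.5$ and $-0.385$ of [3], this factor is $1.74$. The jump in that model is not even a limit of causal solutions.

## 4 Models derived from an action

We now specialize to the Lovelock, or probe-brane Galileon, actions [7, 9]:

$$
S=-b_0\,\mathrm{Vol}-\sum_{n=1}^4\frac{b_n}{n}\int s_{n-1}(K)\sqrt{-g}\,d^4x+S_m .\tag{15}
$$

Here $s_n$ is the $n$th elementary symmetric function of the eigenvalues of $K$, and $\mathrm{Vol}$ is the bulk volume on one side. The optional term $S_m$ describes minimally coupled perfect fluids.

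Under a normal displacement, $\delta\mathrm{Vol}=\int\xi$ and $\delta\int s_{n-1}=n\int s_n\xi$ [15]. Also $\delta g_{\mu\nu}=2\xi K_{\mu\nu}$. Hence $\delta S=-\int F\xi$, with

$$
F=L(K)-T^{\mu\nu}K_{\mu\nu},\qquad L=\sum_{n=0}^4b_ns_n .
$$

Define the polynomial $Q(H)=\frac14L(H\mathbf 1)$, of degree at most four. Because $L$ is symmetric and affine in each eigenvalue, an FRW hypersurface has

$$
F=4Q+(\lambda-H)Q_H+\rho\lambda-3pH .
$$

Using $\rho'=-3(\rho+p)$, we find $a^4F=[a^4(Q+\rho H)]'$. This gives the known first integral [6, 9]

$$
Q(H)+\rho H=\mu/a^4 .\tag{16}
$$

The variation $\delta g_{\mu\nu}$ contains no derivative of $\xi$. Terms mixing $\xi$ with the fluid displacements therefore contain at most one derivative. The two-derivative part of the quadratic action for $\xi$ is

$$
\begin{gathered}
S_2=\tfrac12\int\left(Z_0\dot\xi^2-Z_1a^{-2}|\nabla\xi|^2\right)a^3\,dt\,d^3x,\\
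Z_0=Q_H+\rho,\qquad Z_1=Q_H+\tfrac13(\lambda-H)Q_{HH}-p .
\end{gathered}\tag{17}
$$

The bending mode is a ghost when $Z_0<0$.

### 4.1 The analytic model

Set $S_m=0$. Consider a solution that expands from $a=0$ to $a=\infty$, has $q\to1$ as $a\to0$, and accelerates at some time.

Since $H$ is not constant, $\mu\ne0$. We choose the overall sign of the action so that $\mu>0$. Differentiating (16) gives $\lambda=H-4Q/Q_H$, and so, by (7),

$$
1+q=\frac{4Q}{HQ_H},\qquad c_s^2=1-\frac43\,\frac{QQ_{HH}}{Q_H^2}.\tag{18}
$$

As $a\to0$ we have $H\to\infty$, and $q\to4/\deg Q-1$. Thus $Q$ is quadratic, and we may take it to be monic.

As $a\to\infty$, $H$ decreases to the larger root $H_\infty\ge0$ of $Q$. If $H_\infty=0$, then $Q=H(H+b)$ with $b\ge0$, and (18) gives $q\ge1$ at all times. Hence $H_\infty>0$, and

$$
(H-H_\infty)(H-rH_\infty)=\mu/a^4,\qquad r\le1 .\tag{19}
$$

Since $s_2=R/2$, the corresponding law is

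$$
R-3(1+r)H_\infty\operatorname{tr}K+12rH_\infty^2=0 .\tag{20}
$$

Conversely, the branch $H>H_\infty$ of (19) expands forever, with $q$ running from $1$ to $-1$. Writing $h=H/H_\infty>1$, we obtain

$$
Z_0=(2h-1-r)H_\infty>0,\qquad
c_s^2=\frac13+\frac23\left(\frac{1-r}{2h-1-r}\right)^2\in\left[\tfrac13,1\right).\tag{21}
$$

Every member of the family is therefore ghost-free, hyperbolic and subluminal at all times. For $r<1$ its de Sitter limit is regular.

**The transition redshift.** For $-1<q\le0$, solving (18) for $h>1$ gives

$$
h(q)=\frac{(3-q)(1+r)+\sqrt{(3-q)^2(1+r)^2-32(1-q)r}}{4(1-q)} .
$$

With $h_t=h(0)$ and $h_0=h(q_0)$,

$$
(1+z_t)^4=\frac{(h_t-1)(h_t-r)}{(h_0-1)(h_0-r)} .\tag{22}
$$

From (13) and (21) we get $z_*(1)<z_t\le z_*(1/\sqrt3)$, which is the interval in result 3.

To see that the interval is filled, note that $z_t$ is continuous in $r$, and that $r=1$ gives the upper end. For the lower end, (18) gives

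$$
\frac{4}{1+q}=\frac{h}{h-1}+\frac{h}{h-r}\le\frac{2h}{h-1},
$$

so $h\le2$ whenever $q\le0$. By (21), $c_s\to1$ uniformly in the accelerated era as $r\to-\infty$. Hence $z_t\to z_*(1)$, and result 3 is proved.

For $q_0=-0.55$, formula (22) gives

$$
z_t=(0.36,\ 0.46,\ 0.61,\ 0.70,\ 0.86)\quad\text{for}\quad r=\left(-1,\ 0,\ \tfrac12,\ \tfrac23,\ 1\right).
$$

The family contains the $\Lambda$CDM value $0.67$. It excludes the value $1.17$ of [3].

**Large inhomogeneities.** Put $\tilde K=K-\frac12(1+r)H_\infty\mathbf 1$. Then (20) reads

$$
(\operatorname{tr}\tilde K)^2-\operatorname{tr}\tilde K^2=3(1-r)^2H_\infty^2 .
$$

Let $r<1$, and take the branch $\operatorname{tr}\tilde K>0$. Wherever $K$ has an orthonormal eigenframe, $\operatorname{tr}\tilde K$ exceeds every eigenvalue of $\tilde K$. Hence $Z\propto(\operatorname{tr}\tilde K)\mathbf 1-\tilde K$ has positive eigenvalues, with $Z_0-Z_i\propto D_i$. On this branch, condition (iii) of section 3 follows from (i), however large the inhomogeneity.

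### 4.2 Matter in the action

Now include $S_m$, and assume $\rho+p\ge M/a^3$ with $M>0$. This holds if there is conserved dust and the other fluids obey the null energy condition. Differentiating (16) gives

$$
Z_0H'=3(\rho+p)H-\frac{4\mu}{a^4}\ge\frac{3M\dot a-4\mu}{a^4}.\tag{23}
$$

Suppose an expanding solution has $Z_0>0$ for $t\le t_1$. Whenever $\dot a>4\mu/3M$, we have $H'>0$ and hence $\ddot a>0$. So once $\dot a$ exceeds this value, it keeps growing. It follows that

$$
\dot a(t)\le\max\left\{\dot a(t_1),\ \frac{4\mu}{3M}\right\}\qquad(t\le t_1).\tag{24}
$$

A decelerating big bang, $a\sim t^\gamma$ with $\gamma<1$, therefore requires a ghost for every choice of the couplings $b_n$. By (23), so does any solution with $\mu\le0$ and decreasing $H$.

**The Regge–Teitelboim model with tension.** Here $Q=-H(3H^2-\Lambda)/8\pi G$, and (17) gives

$$
8\pi GZ_0=8\pi G\rho+\Lambda-9H^2 .
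$$

The analysis of [10] is restricted to backgrounds with $3E^2-A>0$, in the notation of that paper. This is exactly the condition $Z_0<0$, which completes the proof of result 4.

On the Einstein branch $\mu=0$, we have $8\pi Gp=\Lambda-H^2-2H\lambda$. Equation (17) then gives $c_s^2=(1-2q)/3$. This is negative when $\Omega_r>3\Omega_\Lambda$, that is, for $z\gtrsim11$ with standard parameters. In that era short waves grow at a rate proportional to their wavenumber.

## 5 The interface between deceleration and acceleration

We return to a general law (3). Take an FRW solution that is hyperbolic, with $q>-1$, for all $a\ge a_i>0$. Assume that $q(a_i)>0$ and that the de Sitter limit is regular. Let $\mathbf x$ be periodic, with arbitrary periods.

We prove that all data $(V,V_u)$ at $u=a_i$ in some $C^\infty$ neighbourhood of the FRW data have smooth solutions with these properties:

- (a) the induced metric is future causally geodesically complete;
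- (b) $K\to H_\infty\mathbf 1$ uniformly and exponentially, so the curvature tends to that of de Sitter space;
- (c) $\det K$ vanishes on exactly one hypersurface $u=u_t(\mathbf x)$, which is spacelike and across which $\lambda$ changes from negative to positive.

We use the standard local theory of a scalar, fully nonlinear, strictly hyperbolic second-order equation on a torus [16]. Smooth data have a unique smooth local solution. A solution on a compact time interval persists under small changes of the data, and depends continuously on them in $C^\infty$. A solution continues as long as its derivatives of order at most three stay bounded and the equation stays uniformly hyperbolic.

### 5.1 Crossing the transition

Fix any $a_f$ beyond the FRW transition. By the local theory, nearby data have solutions on $a_i\le u\le a_f$, as close to the background as we wish.

On the background, $\kappa_i>0$ and $\lambda<\kappa_i$. By (9), $D\to0$, so $\lambda\to H_\infty$. Since $\lambda'=3c_s^2D>0$, the eigenvalue $\lambda$ has exactly one zero, and it is simple.

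These properties persist under small perturbations. The implicit function theorem gives a zero set $u=u_t(\mathbf x)$ that is $C^1$-close to a slice $u=\text{const}$, and is therefore spacelike. This proves (c) up to $u=a_f$.

### 5.2 The late evolution

Following Wong's treatment of constant mean curvature [12], we use the unit normal as a coordinate. Choose units with $H_\infty=1$. In the Cartesian coordinates given after (2), write

$$
n=\left(e^\tau,\ \tfrac12\left(e^\tau|\boldsymbol\eta|^2-e^{-\tau}\right),\ e^\tau\boldsymbol\eta\right).
$$

These vectors sweep out de Sitter space, with metric $\gamma=-d\tau^2+e^{2\tau}d\boldsymbol\eta^2$. For the graph (5), $e^\tau=1/W$ and $\boldsymbol\eta=\mathbf x+\nabla V/u$.

On the background, $\tau=\ln\dot a$ and $\boldsymbol\eta=\mathbf x$, which are coordinates after the transition. They remain coordinates for nearby solutions on compact intervals of that era.

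Let $X$ be the position vector, and put $1+\psi=\langle X,n\rangle$. Translations of $\mathbf x$ are linear Lorentz transformations that translate $\boldsymbol\eta$ equally, so $\psi$ is periodic. Using the connection of $\gamma$, we have $X=(1+\psi)n+\nabla\psi$, and differentiation gives

$$
dX=(\mathbf 1+B)\,dn,\qquad K=(\mathbf 1+B)^{-1},\qquad B_{\mu\nu}=\nabla_\mu\nabla_\nu\psi+\psi\gamma_{\mu\nu}.\tag{25}
$$

Conversely, any $\psi$ with small $B$ defines an immersed timelike hypersurface by these formulas.

Put $\hat\partial_i=e^{-\tau}\partial/\partial\eta^i$ and $\chi=\psi_\tau-\psi$. The orthonormal components of $B$ are

$$
B_{00}=\chi_\tau+\chi,\qquad P_i\equiv B_{0i}=\hat\partial_i\chi,\qquad S_{ij}\equiv B_{ij}=\hat\partial_i\hat\partial_j\psi-\chi\delta_{ij}.\tag{26}
$$

The differential of $F$ at $\mathbf 1$ is a nonzero multiple of the trace. For small $B$, the law can thus be solved as

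$$
B_{00}=\Phi(S,P)=\operatorname{tr}S+O(|S|^2+|P|^2).\tag{27}
$$

This is a strictly hyperbolic equation for $\psi$. Direct differentiation of (26) gives

$$
\begin{gathered}
\partial_\tau S_{lj}=\hat\partial_lP_j-S_{lj}-\delta_{lj}\Phi,\qquad \partial_\tau P_j=\hat\partial_j\Phi-2P_j,\\
\hat\partial_jS_{kl}=\hat\partial_kS_{lj}-\delta_{kl}P_j+\delta_{jl}P_k,\qquad\hat\partial_jP_k=\hat\partial_kP_j .
\end{gathered}\tag{28}
$$

Let $\Phi^{kl}=\partial\Phi/\partial S_{kl}$, which is symmetric, and let $\Phi^k=\partial\Phi/\partial P_k$. The second line of (28) turns the equation for $P$ into

$$
\partial_\tau P_j=\Phi^{kl}\hat\partial_kS_{lj}+\Phi^k\hat\partial_kP_j-(2+\Phi^{kk})P_j+\Phi^{jk}P_k .\tag{29}
$$

**The energy estimate.** With $\partial^\beta$ denoting derivatives in $\boldsymbol\eta$, define

$$
\mathcal E=\sum_{|\beta|\le3}\int\left(\Phi^{kl}\,\partial^\beta S_{kj}\,\partial^\beta S_{lj}+|\partial^\beta P|^2\right)d^3\eta .
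$$

For small $B$ we have $\Phi^{kl}=\delta^{kl}+O(B)$, so $\mathcal E$ is equivalent to $\|(S,P)\|_{H^3}^2$. It controls the $C^1$ norm by the Sobolev inequality.

Differentiate $\mathcal E$ for $\tau\ge0$, using (28) and (29). Three kinds of terms arise.

1. The terms with one extra derivative combine into
$$2\Phi^{kl}\hat\partial_k\left(\partial^\beta S_{lj}\,\partial^\beta P_j\right)+\Phi^k\hat\partial_k|\partial^\beta P|^2 .$$
After integration by parts they are $O(\mathcal E^{3/2})$.

2. The remaining linear terms contribute $-2\|S\|_{H^3}^2-2\|\operatorname{tr}S\|_{H^3}^2-8\|P\|_{H^3}^2$. This is at most $-2\mathcal E+O(\mathcal E^{3/2})$.

3. The commutators of $\partial^\beta$ with the coefficients, the other nonlinear terms, and the term containing $\partial_\tau\Phi^{kl}$ are $O(\mathcal E^{3/2})$. This follows from the Moser product and commutator estimates [16].

The constants do not depend on $\tau$, because $\tau$ enters only through $e^{-\tau}\le1$. Thus, while $\mathcal E$ is small,

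$$
\frac{d\mathcal E}{d\tau}\le-2\mathcal E+C\mathcal E^{3/2}.
$$

Integrating, we find $\varepsilon_0>0$, independent of $\tau_1\ge0$, such that $\mathcal E(\tau_1)<\varepsilon_0$ implies

$$
\mathcal E(\tau)^{1/2}\le2\,\mathcal E(\tau_1)^{1/2}e^{-(\tau-\tau_1)} .\tag{30}
$$

On finite intervals, (26)–(28) and (30) bound all derivatives of $\psi$ of order at most three. The solution therefore exists for all $\tau\ge\tau_1$.

On the background $B\to0$, so we can choose $\tau_1$ with $\mathcal E(\tau_1)<\varepsilon_0/2$. Take $a_f$ in section 5.1 beyond this time. All sufficiently close solutions then have $\mathcal E(\tau_1)<\varepsilon_0$. Now (25) and (30) prove (b). They also show that $K$ stays invertible, which completes (c).

**Completeness.** By (25), (28) and (30), the induced metric and connection differ from those of $\gamma$ by $O(e^{-\tau})$ in the orthonormal frame. A future causal geodesic with tangent $k$ and affine parameter $s$ therefore satisfies

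$$
\frac{dk^0}{ds}=-|\mathbf k|^2+O(e^{-\tau})(k^0)^2,\qquad k^0=\frac{d\tau}{ds}.
$$

Hence $d\ln k^0/d\tau\le Ce^{-\tau}$, and $k^0$ is bounded. The slices are compact, so an inextendible geodesic reaches $\tau=\infty$. This takes infinite affine parameter, which proves (a).

Together with sections 2.2 and 2.3, this establishes result 5. It also applies to the analytic models (19) with $r<1$.

### 5.3 Bubbles

Let $a_t$ be the scale factor at the FRW transition, and let $f(\mathbf x)$ be any smooth periodic function. At $u=a_t$, keep the background value of $V$ and divide $V_u$ by $(1+\varepsilon f)^2$.

By (5), $K^i{}_j=H(1+\varepsilon f)\delta^i_j$ on this slice. The mixed components are $O(\varepsilon)$, and they affect the law and the eigenvalues only at second order. The law then gives

$$
\lambda=-3c_s^2H\,\varepsilon f(\mathbf x)+O(\varepsilon^2).\tag{31}
$$

For small $\varepsilon>0$, the universe is already accelerating where $f<0$ and still decelerating where $f>0$, apart from a thin neighbourhood of $f=0$. Evolving backwards to $a_i$ shows that these solutions are among those covered above.

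On a slice $u=\text{const}$ in this era, the accelerating region is $\{u_t(\mathbf x)<u\}$. Its components appear at the local minima of $u_t$, grow, and merge. This realizes the bubble picture of [3] by solutions of the full nonlinear equation. The curvature is smooth across the bubble walls, so they carry no surface energy.

## 6 Discussion

The bulk used in [3] can support a smooth, causal and nonlinearly stable transition. It can do so with the standard radiation, dust and $\Lambda$ history, up to any prescribed time. Compared with the homogeneous studies [4, 8–10], we obtain an exact criterion for the admissible histories, sharp limits on $z_t$, and control of inhomogeneous solutions. Compared with [12], stability holds for arbitrary fully nonlinear laws and is carried through the transition.

The criterion (8) has no free parameters, so it can be tested. Consider dark energy with $w=w_0+w_a(1-a)$ and $(w_0,w_a,\Omega_m)=(-0.75,-0.86,0.32)$, close to one of the DESI DR2 fits [17]. This history has $j_0\approx-0.45<q_0^2$. If it were confirmed, every hyperbolic law of the form (3) would be excluded.

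The results have several limits:

- The law that reproduces $\Lambda$CDM is reconstructed from the history, and we do not derive it from an action.
- The family (19) does come from an action, but it has no extended dust era.
- The stability neighbourhood depends on the initial time $a_i$.
- The only propagating mode of (3) is the bending of the hypersurface, so these models do not by themselves account for gravitational waves or structure formation.
- The ghost theorem concerns one extra dimension and a bulk that does not react to the hypersurface.

Within this setting, equation (24) shows that adding ordinary matter to a Lovelock action cannot give a ghost-free hot big bang. The induced-matter interpretation of [3] is not subject to that obstruction.
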